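\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{framed}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\diff}{\mathrm{diff}}
\newcommand{\dist}[1]{\lVert #1\rVert}

\begin{document}

\title{Memoryless Control of Distributions Is Undecidable:
The Positivity Problem with Two Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Memoryless Control of Distributions Is Undecidable}
\institute{}
\maketitle

\begin{abstract}
A Markov decision process (MDP) and a strategy generate a sequence of
probability distributions over the states. Distributional safety asks for a
strategy that keeps this sequence inside a given closed polytope. Synthesis
methods for this objective often search for memoryless strategies. Their
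incompleteness has so far been justified by a reduction from the
\textsc{Positivity} problem for linear recurrence sequences, whose decidability
is open.

We prove that the existence of a safe memoryless strategy is undecidable. It is
$\Pi^0_1$-complete, even for a fixed MDP. This follows from a theorem on
\textsc{Positivity} itself: there is a fixed linear recurrence sequence with two
real parameters such that no algorithm decides whether a given closed rectangle
contains parameters making all its terms non-negative. For continuous-time
Markov chains with rational rates, one parameter in the initial distribution
suffices. It follows that no effective system of certificates is complete for
memoryless safety, and that some MDPs have safe memoryless strategies but no
computable one. The proof simulates a counter machine by the close returns of a
rotation through the golden angle.

\keywords{Markov decision processes \and distribution transformers \and
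Positivity problem \and undecidability \and Diophantine approximation}
\end{abstract}

\section{Introduction}

When a Markov decision process (MDP) describes a population of molecules, cells
or robots, one is interested in the fraction of the population that occupies each
state at each step. The MDP then acts on probability distributions, and a safety
requirement is a system of linear inequalities that every distribution must
satisfy~\cite{KVAK10,AGV18}. Memoryless strategies are especially attractive in
this setting. Each individual follows one fixed randomized rule, and needs
neither a clock nor information about the others.

Akshay, Chatterjee, Meggendorfer and \v{Z}ikeli\'c~\cite{ACMZ23} gave an
algorithm that synthesizes such a strategy together with an affine inductive
invariant. The algorithm is complete relative to the existence of an invariant of
this shape. They settle for relative completeness because, already for Markov
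chains, safety is as hard as the \textsc{Positivity} problem~\cite{AAOW15}, which
asks whether all terms of a rational linear recurrence sequence are non-negative.
However, \textsc{Positivity} may well be decidable. Moreover, a memoryless
strategy is just a point in a compact subset of $\mathbb{R}^n$, and it induces a
finite Markov chain. So it has remained possible that progress in number theory,
or a richer class of invariants, would lead to a complete method.

We show that no complete method exists. The reason is that \textsc{Positivity}
becomes undecidable once the recurrence depends on two real parameters. We force
the first parameter to describe a rotation through the golden angle. The second
is the starting point of the rotation, and its digits in base $(1+\sqrt5)/2$ list
the configurations of a computation. A polynomial inequality in the time and the
current position then checks one step of the computation at each close return of
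the rotation to the origin.

\paragraph*{Our contributions.}
\begin{enumerate}
\item We prove that \emph{\textsc{Positivity} with two real parameters is
undecidable} (Theorem~\ref{thm:pos}). The sequence is fixed and the input is a
closed rectangle of parameters. The same holds for the safety of a fixed
two-parameter Markov chain with respect to one half-space.
\item We prove that \emph{the existence of a safe memoryless strategy is
$\Pi^0_1$-complete} (Theorem~\ref{thm:mdp}). We use exactly the setting
of~\cite{ACMZ23}: the initial distribution is given, and the safe set is a
conjunction of non-strict affine inequalities.
\item We deduce that no effective class of certificates is complete, and that all
safe memoryless strategies of an MDP can be \emph{non-computable}
(Corollaries~\ref{cor:cert} and~\ref{cor:noncomp}).
\item For continuous-time Markov chains with rational rates, we prove
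undecidability with \emph{a single parameter}, which occurs only in the initial
distribution (Theorem~\ref{thm:ctmc}).
\end{enumerate}
All results are unconditional. They do not settle \textsc{Positivity} without
parameters, in either discrete or continuous time.

\subsection{Related Work}

\paragraph*{Distributional objectives.}
Korthikanti et al.~\cite{KVAK10} showed that model checking MDPs as distribution
transformers is undecidable for automata-based specifications and schedulers
that vary over time. Akshay, Genest and Vyas~\cite{AGV18} showed that safety for
closed polytopes is decidable in polynomial time if the initial distribution may
be chosen freely. The certificates of~\cite{ACMZ23} have been extended to
reach-avoidance~\cite{ACMZ24}, $\omega$-regular objectives~\cite{ANZ25} and
entropy objectives~\cite{AGNS26}. For memoryless safety from a given
distribution, the best published lower bound that we know is
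\textsc{Positivity}-hardness. Monniaux~\cite{Mon26} recently proved that the
existence of polyhedral invariants is undecidable for programs with linear
arithmetic. That question concerns proofs of a given shape, whereas ours concerns
safety itself.

\paragraph*{Positivity and Diophantine approximation.}
Ouaknine and Worrell~\cite{OW14} decided \textsc{Positivity} up to order five.
They also showed that order six would allow one to compute Diophantine
approximation constants that are currently out of reach. We take from their work
the idea that a recurrence can compare the distance of a rotation from the origin
with $1/t$. Related barriers are known for robust variants~\cite{ABGV24} and in
continuous time~\cite{COW16}. These results relate \textsc{Positivity} to open
problems and do not give undecidability.

\paragraph*{Parametric systems.}
For path-based reachability, finding suitable parameters of a Markov chain is a
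problem in the existential theory of the reals~\cite{JKPW21}. Baier et
al.~\cite{BF21} showed that the parametric orbit problem is decidable with one
parameter and \textsc{Skolem}-hard with more. The work closest to our setting
is~\cite{BF22}. It treats parametric Markov chains as distribution transformers
and, for prefix-independent properties and non-degenerate instances, computes the
set of good parameters up to a null set. Our sets of good parameters are null
sets, and the difficulty is to tell whether they are empty.

\paragraph*{Encodings of computation.}
We encode counters by prime powers, following Minsky~\cite{Min67} and
Conway~\cite{Con72}. Our expansion of a phase in powers of the golden ratio is an
instance of Ostrowski numeration. Such expansions underlie lower bounds for
Presburger arithmetic extended by irrational scalars~\cite{HNP21} or by the sine
function~\cite{BH24}. The undecidability results there use several alternating
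blocks of integer quantifiers. We have only two existential real variables,
followed by one universal integer variable.

\section{Preliminaries}

We write $\N=\{0,1,2,\dots\}$, and $\dist{x}$ for the distance from $x$ to the
nearest integer. Distributions are row vectors. The class $\Pi^0_1$ consists of
the complements of recursively enumerable sets.

\subsection{MDPs as Distribution Transformers}

An \emph{MDP} has a finite set $S$ of states. Each state has a finite non-empty
set of actions, and each action has a rational distribution over successor states.
A \emph{memoryless strategy} $p$ assigns to each state a distribution over its
actions, with arbitrary real probabilities. It induces a stochastic matrix $P^p$.
From an initial distribution $\mu_0$ we obtain the distributions
$\mu_t=\mu_0(P^p)^t$.

A \emph{safe set} $H$ is a set of distributions over $S$ defined by finitely many
non-strict affine inequalities with rational coefficients. The strategy $p$ is
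\emph{safe} if $\mu_t\in H$ for all $t\in\N$.

\subsection{Parametric Sequences}

A \emph{parametric sequence} is a sequence of polynomials of the form
\[
u_t(x,y)=\lambda(x,y)\,M(x)^t\,\eta \qquad (t\in\N),
\]
where $\lambda$ is a row vector over $\Q[x,y]$, $M$ is a square matrix over
$\Q[x]$, and $\eta$ is a rational column vector. By the Cayley--Hamilton theorem,
$u$ satisfies a linear recurrence whose coefficients are polynomials in $x$. The
parameter $y$ affects only the initial values. We write
\[
\Pos(u)=\{(x,y)\in[0,1]^2 \mid u_t(x,y)\ge 0\text{ for all }t\in\N\}.
\]
Parametric sequences are closed under sums and products, by direct sums and
Kronecker products of matrices. They are also closed under interleaving, since
replacing $M$ by
$\bigl(\begin{smallmatrix}0&I\\M&0\end{smallmatrix}\bigr)$ lets us place a
sequence on the even or the odd positions. The sequences $1$, $t$ and $(-1)^t$
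are parametric.

\subsection{Counter Machines and Fibonacci Numbers}

A (non-deterministic) \emph{counter machine} has finitely many control states and
finitely many counters with values in $\N$. A transition $(q,Z,\Delta,q')$ is
enabled if the state is $q$ and $Z$ is exactly the set of counters with value
zero. It adds $\Delta_c\in\{-1,0,1\}$ to each counter $c$, where $\Delta_c\ge0$
for $c\in Z$, and moves to $q'$. A \emph{computation} is a sequence of
configurations linked by transitions. There is a fixed machine for which the set
of configurations that start an infinite computation is
$\Pi^0_1$-complete~\cite{Min67}.

Throughout, $\varphi=(1+\sqrt5)/2$ and
\[
\alpha=\varphi^{-2}=2-\varphi=(3-\sqrt5)/2 .
\]
The Fibonacci numbers are $F_k=(\varphi^k-(-\varphi)^{-k})/\sqrt5$, and $F_k$ is
even if and only if $3\mid k$. We use two classical facts:
\begin{align}
F_k\,\alpha &\equiv(-1)^k\varphi^{-k}\pmod 1, \label{eq:fib}\\
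\dist{n\alpha} &\ge \frac{1}{\sqrt5\,|n|+1}\qquad(n\in\Z\setminus\{0\}).
\label{eq:bad}
\end{align}
The first follows from $F_{k+1}-\varphi F_k=(-\varphi)^{-k}$. For the second, let
$a$ be the integer nearest to $n\varphi$. Then
$1\le|a^2-an-n^2|=|a-n\varphi|\cdot|a-n\varphi+\sqrt5\,n|
\le\dist{n\alpha}(\sqrt5\,|n|+1)$.

\section{Problem Statement and Examples}

\begin{framed}
\noindent\textbf{Memoryless safety.} The input is an MDP, a rational initial
distribution and a safe set. Is there a safe memoryless strategy?

\smallskip
\noindent\textbf{Parametric \textsc{Positivity}.} The input is a parametric
sequence $u$ and a closed rectangle $B\subseteq[0,1]^2$ with rational corners.
Does $B$ meet $\Pos(u)$?
\end{framed}

\begin{proposition}\label{prop:upper}
Both problems are in $\Pi^0_1$.
\end{proposition}
\begin{proof}
The strategies, or parameters, that satisfy the constraints at times $0,\dots,n$
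form a compact semialgebraic set. Its emptiness is decidable by Tarski's theorem.
These sets decrease with $n$, so their intersection is empty if and only if one
of them is. \qed
\end{proof}

Our main results say that this bound is tight.

\begin{theorem}\label{thm:pos}
Parametric \textsc{Positivity} is $\Pi^0_1$-complete. This holds even for one
fixed parametric sequence.
\end{theorem}

\begin{theorem}\label{thm:mdp}
Memoryless safety is $\Pi^0_1$-complete. This holds even for one fixed MDP with
at most two actions per state and one fixed initial distribution.
\end{theorem}

The first example explains why the usual route to undecidability is closed.

\begin{example}
For $x\in[0,1]$, the inequality $(tx-1)((t+1)x-1)\ge0$ holds for all $t\in\N$ if
and only if $x=0$ or $1/x$ is an integer. If we could also require $x>0$, then
many such parameters would let us express Hilbert's tenth problem. But all our
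constraints are closed, so the limit $x=0$ cannot be excluded. In fact, by
Proposition~\ref{prop:upper}, there is no many-one reduction from solvability of
Diophantine equations to our problems. A hardness proof must instead store an
\emph{infinite} computation in finitely many real numbers, and check it using the
single index $t$.
\end{example}

The second example shows how we do this.

\begin{example}\label{ex:digits}
Let $\psi=\varphi^{-7}+\varphi^{-25}+\varphi^{-97}+\cdots$, with rapidly growing
odd exponents, and consider the points $t\alpha+\psi$ modulo~$1$.
By~\eqref{eq:fib}, the first summand of $\psi$ is cancelled at time $t=F_7=13$.
The distance from $0$ is then about $\varphi^{-25}$. At time $t=F_7+F_{25}$ the
second summand is cancelled too, and the distance is about $\varphi^{-97}$. At
each such return, the time reveals one exponent of $\psi$ and the distance
reveals the next. So an affine relation between consecutive exponents becomes a
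comparison between the distance and a power of $t$.
\end{example}

It remains to force the angle $\alpha$, to force the returns to occur, and to
show that affine relations between exponents can simulate a machine.

\section{Computing with a Rotation}

\subsection{Rule Systems}

\begin{definition}
A \emph{rule system} is a pair $(R_0,R_1)$ of finite sets of maps
$f(k)=r_fk+b_f$ with $r_f,b_f\in\Q$ and $r_f\ge3$. A \emph{run} is a finite or
infinite sequence of \emph{integers} $k_1,k_2,\dots$ in which each $k_{j+1}$
equals $f(k_j)$ for some $f\in R_{j\bmod2}$. An integer $k_1$ is
\emph{admissible} if all terms of all runs starting with $k_1$ are congruent to
$1$ modulo~$6$.
\end{definition}

The rules have no guards. A rule can be applied whenever its result is an
integer, and this is the only test available.

\begin{lemma}\label{lem:rules}
For every counter machine there is a rule system with the following property.
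From a configuration $z$ and a bound $K$ one can compute an admissible $k_1\ge K$
such that the infinite runs from $k_1$ correspond bijectively to the infinite
computations from $z$. The computation can be computed from the run.
\end{lemma}

\begin{proof}
Assign distinct primes $\ell_q,\ell_c\ge5$ to the states $q$ and counters $c$,
and let $m$ be their product. A \emph{code} of the configuration with state $q$
and counter values $v_c$ is any integer
$n=2^a\,\ell_q\prod_c\ell_c^{\,v_c}$ with $a\in\N$. For a transition
$e=(q,Z,\Delta,q')$ put
\[
\rho_e=\frac{\ell_{q'}}{\ell_q}\prod_c\ell_c^{\,\Delta_c}.
\]
Say that $e$ \emph{fits} $i\in\{0,\dots,m-1\}$ if $\ell_q\mid i$ and
$Z=\{c\mid \ell_c\nmid i\}$. In that case $\rho_ei$ and $\rho_em$ are integers.
If a code $n$ has residue $i$ modulo $m$, then the transitions that fit $i$ are
exactly those enabled at its configuration, and $\rho_en$ is a code of the
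corresponding successor.

Choose a prime $m'>3m$, and a power $J$ of $2$ with $J\rho_em\ge3m'$ for all $e$.
For $0\le i<m$ and $e$ fitting $i$, define
\[
g_i(n)=m'\,\frac{n-i}{m}+i,
\qquad
g_{i,e}(n)=J\rho_e\Bigl(m\,\frac{n-i}{m'}+i\Bigr).
\]
All slopes are at least $3$. For $n\in\Z$, the value $g_i(n)$ is an integer if and
only if $n\equiv i\pmod m$. Since $m'\nmid J\rho_em$, the value $g_{i,e}(n)$ is an
integer if and only if $n\equiv i\pmod{m'}$. In both cases the denominator is
coprime to $6$.

Let $n=mh+i$ be a code, with $0\le i<m$. Among the maps of the first kind, only
$g_i$ gives an integer, namely $m'h+i$. The maps of the second kind that give an
integer on $m'h+i$ are exactly the $g_{i,e}$ with this same $i$, and they give
$J\rho_en$. Thus two steps simulate exactly one step of the machine.

Finally, replace each map $g$ by $f(k)=6\,g((k-1)/6)+1$. Let $R_1$ contain the
maps obtained from the $g_i$, and $R_0$ those obtained from the $g_{i,e}$. For
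$n\in\Z$, the value $f(6n+1)=6g(n)+1$ is an integer if and only if $g(n)$ is. So
$k_1=6n+1$ is admissible, and it has the required property for every code $n$ of
$z$. We make $k_1\ge K$ by taking the exponent $a$ large. \qed
\end{proof}

\subsection{Forcing the Angle}

The next lemma is a local form of the classical fact, due to Hurwitz and Markov,
that the golden ratio is an isolated worst case for rational approximation
(see~\cite{Cas57}).

\begin{lemma}\label{lem:angle}
For every $t_0\ge99$ there is $\gamma_0>0$ such that, whenever
$|\beta-\alpha|\le\gamma_0$,
\[
t^2\sin^2(\pi t\beta)\ge\tfrac32\ \text{ for all integers }t\ge t_0
\quad\Longleftrightarrow\quad\beta=\alpha .
\]
\end{lemma}

\begin{proof}
For $t\ge99$, inequality~\eqref{eq:bad} gives
$t\,|\sin(\pi t\alpha)|\ge t\sin\bigl(\pi/(\sqrt5\,t+1)\bigr)>1.39>\sqrt{3/2}$.

Now let $\beta=\alpha+\gamma$ with $\gamma\ne0$. Since $\varphi^4<7$, there is an
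integer $k$ with $(-1)^k\gamma<0$ and
$\xi:=|\gamma|\varphi^{2k}/\sqrt5\in[\frac14,\frac74]$. As $\gamma\to0$ we have
$k\to\infty$, and~\eqref{eq:fib} gives
\[
F_k\beta\equiv(-1)^k\varphi^{-k}+\gamma F_k
=(-1)^k\varphi^{-k}\,(1-\xi+o(1))\pmod1 .
\]
Hence $F_k\,|\sin(\pi F_k\beta)|\le\frac{3\pi}{4\sqrt5}+o(1)$, and
$\frac{3\pi}{4\sqrt5}<1.06<\sqrt{3/2}$. If $|\gamma|$ is small enough, then
$F_k\ge t_0$ and the inequality fails at $t=F_k$. \qed
\end{proof}

\subsection{Forcing the Phase}\label{sec:phase}

Fix a rule system, and let $N\ge1$ be a common denominator of all $r_f$ and
$b_f$. For a phase $\psi\in\mathbb{R}$ and $t\in\N$, put
\[
d(t)=\dist{t\alpha+\psi},\qquad
s(t)=\sin(\pi d(t))=|\sin\pi(t\alpha+\psi)| .
\]
Choose constants $c_0$ and $c_f$, one for each rule $f$, in $[0.99,1.01]$. Define
\begin{align*}
v(t)&=2c_0\,t^2s(t)^2-1,\\
w_f(t)&=c_f\Bigl(\frac{(\sqrt5\,t)^{r_f}\,\varphi^{b_f}\,s(t)}{\pi}\Bigr)^{2N},\\
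G_b(t)&=v(t)\prod_{f\in R_b}\bigl(2w_f(t)-1\bigr)\bigl(w_f(t)-2\bigr)
\qquad(b\in\{0,1\}),
\end{align*}
and let $G(t)=G_{t\bmod2}(t)$. The factor $v$ is negative at close returns. The
factor belonging to $f$ is negative when the distance is the one that $f$
prescribes.

The exponents $2Nr_f$ are integers, so $G_0$ and $G_1$ are polynomials in $t$ and
$s(t)^2$. Given any $\kappa>0$, we can choose $c_0$ and the $c_f$ so that they are
polynomials in $\kappa t$ and $s(t)^2$ with \emph{rational} coefficients. We take
$\kappa=1$, except in the proof of Theorem~\ref{thm:ctmc}.

Let $\varepsilon=0.1\cdot0.3^{|R_0|+|R_1|}$. The \emph{phase of} an infinite run
$k_1,k_2,\dots$ is the number $\sum_{j\ge1}\varphi^{-k_j}$.

\begin{lemma}\label{lem:phase}
There are $t_0\ge99$ and $K$ such that the following holds for every admissible
$k_1\ge K$ and every $\psi$ with $0.9\le\psi\varphi^{k_1}\le1.1$.
\begin{enumerate}
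\item[(a)] If $\psi$ is the phase of an infinite run from $k_1$, then
$G(t)\ge\varepsilon$ for all $t\ge t_0$.
\item[(b)] Otherwise, $G(t)\le-\varepsilon$ for some $t\ge F_{k_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $o(1)$ for quantities that tend to $0$ as $K\to\infty$, uniformly in
$k_1$, $\psi$, the run and the position in the run. Constants hidden in
$O(\cdot)$ and $\Omega(\cdot)$ depend only on the rule system. We take $K$ so
large that, for all $k\ge K$, every rule satisfies $f(k)\ge2k$ and distinct rules
have distinct values at $k$.

\paragraph*{Step 1: Two observations.}
For a run from $k_1$, let $T_0=0$ and $T_j=F_{k_1}+\dots+F_{k_j}$. By
admissibility, every $k_i$ and every $F_{k_i}$ is odd. Using~\eqref{eq:fib} and
$k_{i+1}\ge2k_i$, we obtain for $j\ge1$
\begin{equation}\label{eq:times}
\begin{gathered}
T_j\equiv j\pmod2,\qquad \sqrt5\,T_j=(1+o(1))\varphi^{k_j},\\
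T_j\alpha+\psi\equiv\psi-\textstyle\sum_{i\le j}\varphi^{-k_i}\pmod1 .
\end{gathered}
\end{equation}
Next, suppose that $\sqrt5\,t=(1+o(1))\varphi^k$ and
$d(t)=(1+o(1))\varphi^{-k'}$ for integers $k,k'\ge K$. Then
\[
w_f(t)=(c_f+o(1))\,\varphi^{2N(f(k)-k')}.
\]
The exponent is an even integer, $\varphi^2>2.61$, and $\varphi^{-2}<0.39$. Hence
\begin{equation}\label{eq:test}
\begin{aligned}
f(k)=k'&\;\Longrightarrow\; w_f(t)\in[0.98,1.02],\\
f(k)\ne k'&\;\Longrightarrow\; w_f(t)\notin[0.4,2.5].
\end{aligned}
\end{equation}
The expression $(2w-1)(w-2)$ is at most $-0.3$ on $[0.98,1.02]$, and at least
$0.3$ outside $[0.4,2.5]$.

\paragraph*{Step 2: Proof of (a) at the times $T_j$.}
Let $\psi$ be the phase of an infinite run, and put
$\psi_j=\sum_{i>j}\varphi^{-k_i}$ for $j\ge0$. Then
\[
T_j\alpha+\psi\equiv\psi_j\pmod 1,\qquad
\psi_j=(1+o(1))\varphi^{-k_{j+1}},\qquad
T_j\psi_j=o(1).
\]
For $j\ge1$ it follows that $v(T_j)=-1+o(1)$. Exactly one $f\in R_{j\bmod2}$
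satisfies $f(k_j)=k_{j+1}$. By~\eqref{eq:times} and~\eqref{eq:test}, the factor of
this rule in $G(T_j)$ is at most $-0.3$, and the factor of every other rule is at
least $0.3$. Thus $G(T_j)\ge\varepsilon$.

\paragraph*{Step 3: Proof of (a) at all other times.}
Let $t\ge99$ be different from all $T_j$. Choose $j\ge0$ with
$0.4\,T_j\le t<0.4\,T_{j+1}$. We have
$d(t)\ge\dist{(t-T_j)\alpha}-\psi_j$, so~\eqref{eq:bad} gives
\[
\sqrt5\,t\,d(t)\;\ge\;\frac{t}{|t-T_j|+1}-\sqrt5\,t\,\psi_j .
\]
If $t<T_j$, then $|t-T_j|\le1.5\,t$. The first term is then at least $0.6$, and
the second is $o(1)$. If $t>T_j$, the first term is at least $0.99$, and the
second is at most $0.4\sqrt5\,T_{j+1}\psi_j=0.4+o(1)$. In both cases
$\sqrt5\,t\,d(t)\ge0.58$.

Since $0.58\pi/\sqrt5>0.81$, there is a $t_0\ge99$, independent of $K$, such that
$t\,s(t)\ge0.8$ for all such $t\ge t_0$. Then $v(t)\ge0.1$. Moreover
$w_f(t)=\Omega(t^{2N(r_f-1)})$, so after enlarging $t_0$ we have $w_f(t)>2.5$ for
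every rule $f$. Thus $G(t)\ge\varepsilon$.

\paragraph*{Step 4: Proof of (b).}
Assume that $G(t)>-\varepsilon$ for all $t\ge F_{k_1}$. We show that $\psi$ is the
phase of an infinite run from $k_1$.

Call $t\ge F_{k_1}$ a \emph{return} if $t\,s(t)\le0.65$. At a return we have
$v(t)\le-0.1$. If all $w_f(t)$ with $f\in R_{t\bmod2}$ were outside $[0.4,2.5]$,
we would get $G(t)\le-\varepsilon$. So every return $t$ satisfies
\begin{equation}\label{eq:return}
w_f(t)\in[0.4,2.5]\ \text{ for some }f\in R_{t\bmod2},
\quad\text{and hence}\quad 0<d(t)=O(t^{-3}).
\end{equation}

We construct, by induction on $j$, a run $k_1,\dots,k_j$ such that $T_j$ is a
return. For $j=1$, we have $d(T_1)\le0.1\,\varphi^{-k_1}$ by~\eqref{eq:times}, so
$T_1$ is a return.

Suppose that $T_j$ is a return. Let $f\in R_{j\bmod2}$ be a rule given
by~\eqref{eq:return}. Let $\gamma$ be the representative of $T_j\alpha+\psi$
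modulo $1$ that is closest to $0$, so that $0<|\gamma|=O(T_j^{-3})$. Since
$\varphi^2<1.45/0.55$, there is an integer $k$ with
\[
(-1)^k\gamma<0\qquad\text{and}\qquad
\xi:=|\gamma|\varphi^k\in[0.55,\,1.45].
\]
Then $\varphi^k=\Omega(T_j^3)$, so the time $t=T_j+F_k$ satisfies
$\sqrt5\,t=(1+o(1))\varphi^k$. By~\eqref{eq:fib},
\[
d(t)=|\gamma+(-1)^k\varphi^{-k}|=|1-\xi|\,\varphi^{-k}.
\]
Therefore $t\,s(t)\le0.45\pi/\sqrt5+o(1)$. As $0.45\pi/\sqrt5<0.64$, the time $t$
is again a return.

Applying~\eqref{eq:return} to $t$ gives $d(t)=O(\varphi^{-3k})$, and thus
$\xi=1+o(1)$. This means that $d(T_j)=(1+o(1))\varphi^{-k}$. Since
$w_f(T_j)\in[0.4,2.5]$, the test~\eqref{eq:test} now forces $f(k_j)=k$. So
$k_{j+1}=k$ extends the run, and $T_{j+1}=t$ is a return.

We obtain an infinite run, and $d(T_j)\to0$ by~\eqref{eq:return}.
By~\eqref{eq:times}, $\psi$ is congruent modulo $1$ to the phase of this run. Both
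numbers lie in $(0,\frac12)$, so they are equal. \qed
\end{proof}

Step~4 is where universal constraints enforce the existence of a next
configuration. Whatever the value of $\psi$, each return is followed by another
one, and the constraint must be met there as well.

\section{Undecidability}

\subsection{Positivity with Two Parameters}

We first describe $\Pos(u)$ exactly inside suitable rectangles. Let
$x^*=\cot(\pi\alpha)\approx0.389$.

\begin{theorem}\label{thm:sim}
For every counter machine there are a parametric sequence $u$, a rational interval
$X$, and a computable map from configurations $z$ to rational intervals $Y_z$,
such that $X\times Y_z\subseteq[0,1]^2$ and the following holds. The points of
$\Pos(u)\cap(X\times Y_z)$ correspond bijectively to the infinite computations
from $z$. Each such point has the form $(x^*,y)$, and its computation can be
computed from $y$.
\end{theorem}

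\begin{proof}
Take the rule system of Lemma~\ref{lem:rules}, the constants $t_0,K$ of
Lemma~\ref{lem:phase}, and the constant $\gamma_0$ of Lemma~\ref{lem:angle}.
Enlarge $K$ so that $F_K\ge t_0$.

For $x,y\in[0,1]$, define $\beta\in[\frac14,\frac12]$ and $\psi\in[0,\frac14]$ by
$x=\cot(\pi\beta)$ and $y=\tan(\pi\psi)$. Define the parametric sequences $A$ and
$B$ by
\[
(A_t,B_t)=(1,y)\begin{pmatrix}x&1\\-1&x\end{pmatrix}^{t},
\quad\text{that is,}\quad A_t+\mathrm{i}B_t=(1+\mathrm{i}y)(x+\mathrm{i})^t .
\]
Then $A_t^2+B_t^2>0$ and $\sin^2\pi(t\beta+\psi)=B_t^2/(A_t^2+B_t^2)$. Let
$A^\circ$ and $B^\circ$ be the same sequences with $y=0$.

Write $G_b(t)=\widehat G_b(t,s(t)^2)$, where $\widehat G_0$ and $\widehat G_1$ are
rational polynomials of degree at most $D$. The polynomial
$E(t)=t(t-1)\cdots(t-t_0+1)$ vanishes at the integers $0\le t<t_0$ and is positive
for $t\ge t_0$. Define
\begin{align*}
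u'_t&=E(t)\,\bigl(2t^2(B^\circ_t)^2-3(A^\circ_t)^2-3(B^\circ_t)^2\bigr),\\
u''_t&=E(t)\,(A_t^2+B_t^2)^D\sum_{b\in\{0,1\}}\bigl(1+(-1)^{t+b}\bigr)\,
\widehat G_b\Bigl(t,\frac{B_t^2}{A_t^2+B_t^2}\Bigr).
\end{align*}
Both are polynomials in parametric sequences, and so are parametric. Let $u$ be
their interleaving.

Let $X$ be a rational interval containing $x^*$ on which
$|\beta-\alpha|\le\gamma_0$. By Lemma~\ref{lem:angle}, for $x\in X$ the sequence
$u'$ is non-negative if and only if $x=x^*$. For $x=x^*$ and $t\ge t_0$, the term
$u''_t$ has the sign of $G(t)$.

Given $z$, compute $k_1\ge K$ by Lemma~\ref{lem:rules}. Then compute a rational
interval $Y_z$ such that the range of $\psi\varphi^{k_1}$ for $y\in Y_z$ contains
$[1,1.05]$ and is contained in $[0.9,1.1]$. This range covers the phases of all
infinite runs from $k_1$. By Lemma~\ref{lem:phase}, for $y\in Y_z$ we have
$(x^*,y)\in\Pos(u)$ if and only if $\psi$ is such a phase.

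Finally, the run can be computed from its phase. Indeed, for large $K$ the number
$-\log_\varphi\bigl(\psi-\sum_{i\le j}\varphi^{-k_i}\bigr)$ lies within $1/4$ of
the integer $k_{j+1}$. In particular, distinct runs have distinct phases. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:pos}]
Apply Theorem~\ref{thm:sim} to a fixed machine whose non-halting problem is
$\Pi^0_1$-complete. The map $z\mapsto X\times Y_z$ is a many-one reduction. The
upper bound is Proposition~\ref{prop:upper}. \qed
\end{proof}

\subsection{Markov Chains and MDPs}

We now turn sequences into Markov chains. As in reductions such
as~\cite{AAOW15}, a signed quantity is stored as the difference of two
probabilities.

\begin{lemma}\label{lem:chain}
For every parametric sequence $u$ there are a finite set $V=V_x\uplus V_y$ with
both parts non-empty, a rational distribution $\nu$ on $V$ with full support, a
rational linear function $h$, and stochastic matrices $P_{x,y}$ with positive
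entries for $(x,y)\in[0,1]^2$, such that:
\begin{enumerate}
\item[(i)] the rows in $V_x$ are rational affine functions of $x$ alone, and the
rows in $V_y$ are rational affine functions of $y$ alone;
\item[(ii)] $h(\nu P_{x,y}^{\,k})\ge0$ for all $k\in\N$ if and only if
$(x,y)\in\Pos(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_t=\lambda M^t\eta$. View $M$ as a weighted graph, and add a start vertex
with an edge of weight $\lambda_i$ to each vertex $i$. Let $L\ge2$ exceed the
degrees of all weights. Replace each edge by one fresh path of length $L$ for
each monomial $c\,x^ay^b$ of its weight. The first edge of this path has weight
$c$, the next $a$ edges have weight $x$, the next $b$ have weight $y$, and the
rest have weight $1$.

Let $M'$ be the resulting $n\times n$ matrix, $e$ the unit row vector of the start
vertex, and $\eta'$ the vector $\eta$ padded with zeros. Then $eM'^k\eta'=u_t$ if
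$k=L(t+1)$ with $t\in\N$, and $eM'^k\eta'=0$ for all other $k$. Each row of $M'$
is affine in a single parameter, which we call its type. We give type $y$ to the
row of the start vertex, and type $x$ to the other constant rows.

Let $V=\{1,\dots,n\}\times\{+1,-1\}$, split according to the type of the first
component. Choose a rational $c>0$ with $c\,|M'_{ij}|<1$ on $[0,1]^2$, and set
\[
P_{x,y}\bigl((i,\sigma),(j,\sigma')\bigr)=\frac{1+\sigma\sigma'c\,M'_{ij}}{2n},
\qquad
\nu(i,\sigma)=\frac{1+\sigma e_i/2}{2n}.
\]
For a vector $\mu$ over $V$, let $\diff(\mu)_i=\mu(i,+1)-\mu(i,-1)$. Then
$\diff(\mu P_{x,y})=\frac cn\,\diff(\mu)M'$ and $\diff(\nu)=e/(2n)$. With
$h(\mu)=\diff(\mu)\,\eta'$, the value $h(\nu P_{x,y}^{\,k})$ is a positive
multiple of $eM'^k\eta'$. \qed
\end{proof}

Theorem~\ref{thm:pos} and Lemma~\ref{lem:chain} give the following.

\begin{corollary}\label{cor:pmc}
There are a Markov chain whose transition probabilities are positive and affine
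in two parameters, an initial distribution, and a closed half-space $H$, for which
it is $\Pi^0_1$-complete whether a given rational rectangle contains parameters
that keep all distributions in $H$.
\end{corollary}

In an MDP, the choices at different states are independent. We therefore use the
safe set to tie them together. It is enough to do this at a single step, because
a memoryless strategy cannot change its choices later.

\begin{lemma}\label{lem:mdp}
For every parametric sequence $u$ there are an MDP with at most two actions per
state and an initial distribution with the following property. From a rational
rectangle $B\subseteq[0,1]^2$ one can compute a safe set for which the safe
memoryless strategies correspond bijectively to the points
$(x,y)\in\Pos(u)\cap B$. The corresponding strategy uses $x$ and $y$ as action
probabilities.
\end{lemma}

\begin{proof}
Take the data of Lemma~\ref{lem:chain}. The MDP has the states
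$V\cup(V\times\{0,1\})\cup\{o_0,o_1,o_2\}$. In $v\in V$, action $a\in\{0,1\}$
leads to $(v,a)$. All other states have one action. From $(v,a)$, the successor
distribution is row $v$ of $P_{a,a}$. The last three states form a timer
$o_0\to o_1\to o_2\to o_2$. The initial distribution is $\nu/2$ on $V$ and $1/2$
on $o_0$.

A memoryless strategy is a vector $(p_v)_{v\in V}$, where $p_v$ is the probability
of action $1$. The linear function $\hat p_v(\mu)=2\mu(v,1)/\nu(v)$ satisfies
$\hat p_v(\mu_1)=p_v$. Consider the conditions that all $\hat p_v$ with
$v\in V_x$ have a common value $x$, that all $\hat p_v$ with $v\in V_y$ have a
common value $y$, and that $(x,y)\in B$. These form a finite system of affine
inequalities $g(\mu)\ge0$. Let $C$ be a rational bound on all $|g|$ over the set
of distributions. Define the safe set by
\[
h(\mu|_V)\ge0
\qquad\text{and}\qquad
g(\mu)+C\,\bigl(1-2\mu(o_1)\bigr)\ge0\ \text{ for each }g .
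\]
We have $\mu_1(o_1)=1/2$, and $\mu_t(o_1)=0$ for $t\ne1$. So the constraints of
the second kind hold automatically for $t\ne1$. At $t=1$ they say that the
strategy uses one value $x$ on $V_x$ and one value $y$ on $V_y$, with
$(x,y)\in B$.

For such a strategy, Lemma~\ref{lem:chain}(i) gives
$\mu_{2k}|_V=\frac12\nu P_{x,y}^{\,k}$ and $\mu_{2k+1}|_V=0$. By
Lemma~\ref{lem:chain}(ii), the first constraint holds at all times if and only if
$(x,y)\in\Pos(u)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:mdp}]
Apply Lemma~\ref{lem:mdp} to the sequence of Theorem~\ref{thm:pos}. The upper
bound is Proposition~\ref{prop:upper}. \qed
\end{proof}

\section{Discussion, Extensions, and Variants}

\paragraph*{Certificates.}
A $\Pi^0_1$-complete set is not recursively enumerable. Theorem~\ref{thm:mdp}
therefore has the following consequence.

\begin{corollary}\label{cor:cert}
There is no sound and complete system of finite, algorithmically checkable
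certificates for the existence of a safe memoryless strategy.
\end{corollary}

So the relative completeness in~\cite{ACMZ23} cannot be turned into completeness
by any enlargement of the templates. For the polynomial templates suggested there,
\emph{every} positive instance of our reduction is a counterexample. Suppose that
some memoryless strategy had a semialgebraic inductive invariant inside the safe
set. The existence of a strategy and an invariant of that shape is a first-order
statement over the reals with rational coefficients. It would thus have a witness
in the real algebraic numbers, and $x^*$ would be algebraic. But
$(x^*+\mathrm{i})/(x^*-\mathrm{i})=e^{2\pi\mathrm{i}\alpha}$ is transcendental by
the Gelfond--Schneider theorem, since $\alpha$ is algebraic and
irrational~\cite{Bak75}.

\paragraph*{Non-Computable Strategies.}
Even the knowledge that a safe strategy exists may not allow one to compute it.

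\begin{corollary}\label{cor:noncomp}
There is an instance of memoryless safety that has a safe memoryless strategy, but
in which every such strategy uses a non-computable probability.
\end{corollary}
\begin{proof}
By a theorem of Kleene, there is an infinite decidable binary tree with no
computable infinite path (see~\cite{Soa16}). Take a counter machine that guesses a
path bit by bit, tests membership in the tree after each guess, and halts if the
test fails. It has infinite computations, and none of them is computable. Now
apply Theorem~\ref{thm:sim} and Lemma~\ref{lem:mdp}. \qed
\end{proof}

\paragraph*{Randomization and Memory.}
There are only finitely many deterministic memoryless strategies, so for those the
problem reduces to \textsc{Positivity} without parameters. Randomization is thus
essential to our proof.

Theorem~\ref{thm:mdp} also holds, with three actions per state, under the promise
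that a safe strategy \emph{with} memory exists. In the proof of
Lemma~\ref{lem:mdp}, give each $v\in V$ a third action. It leads to a new state
$(v,\bot)$, and from there to the uniform distribution on $V$. Add
$-\mu(v,\bot)\ge0$ to the inequalities $g$ imposed at $t=1$. Since $\nu$ has full
support, safe memoryless strategies never use the new action, so their set is
unchanged. Now consider a strategy that plays any $(x,y)\in B$ in the first step
and the new action afterwards. It is safe, because $h$ vanishes on $\nu$, on
$\nu P_{x,y}$ and on the uniform distribution.

\paragraph*{Continuous Time.}
The parameter $x$ was needed only to produce the golden angle. In continuous time,
a rational matrix can have two frequencies with ratio $\sqrt5$, and $x$ can be
dropped. Recall that a continuous-time Markov chain with generator $Q$ sends $\nu$
to $\nu e^{Q\tau}$ in time $\tau$.

\begin{theorem}\label{thm:ctmc}
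There are a rational generator $Q$, a rational closed half-space $H$, and
distributions $\nu(y)$ for $y\in[0,1]$ with entries in $\Q[y]$, such that the
following problem is undecidable. Given a rational interval $Y\subseteq[0,1]$, is
there $y\in Y$ such that $\nu(y)e^{Q\tau}\in H$ for all real $\tau\ge0$?
\end{theorem}

\begin{proof}
Take the rule system of a machine with undecidable halting problem, and use
$\kappa=\pi$ in Section~\ref{sec:phase}. Then
$G_b(t)=\widehat G_b(\pi t,s(t)^2)$ for rational polynomials $\widehat G_b$. Define
$\psi\in[0,\frac12)$ by $\tan(\pi\psi)=\sqrt5\,y$, and put
\begin{align*}
S(\tau)&=\tfrac12\bigl(1-\cos\tau\cdot\cos(\sqrt5\,\tau-2\pi\psi)\bigr),\\
g(\tau)&=\tfrac12(1+\cos\tau)\,\widehat G_0(\tau,S(\tau))
+\tfrac12(1-\cos\tau)\,\widehat G_1(\tau,S(\tau)).
\end{align*}
Since $2\alpha=3-\sqrt5$, we have $S(\pi t)=s(t)^2$ and $g(\pi t)=G(t)$ for
$t\in\N$.

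The function $g$ and its derivative grow at most polynomially, uniformly in
$\psi$. Hence there are integers $C_1,D$ such that, if $\pi t$ is the multiple of
$\pi$ nearest to $\tau\ge0$, then
\[
|g(\tau)-G(t)|\le a(\tau):=C_1(1+\tau)^D\,|\sin\tau| .
\]
Choose an integer $C_2$, independent of $\psi$, with $C_2e^{-\tau}\ge|g(\tau)|$ on
$[0,\pi t_0]$. Define
\[
\Phi(\tau)=g(\tau)+\frac{a(\tau)^2}{4\varepsilon}+C_2e^{-\tau},
\]
and enlarge $K$ so that $C_2e^{-\pi F_K}<\varepsilon$.

In case (a) of Lemma~\ref{lem:phase}, $\Phi$ is non-negative everywhere. On
$[0,\pi t_0]$ this holds by the choice of $C_2$. For larger $\tau$ it holds because
$\varepsilon-a+a^2/(4\varepsilon)\ge0$ for every real $a$. In case (b), we have
$\Phi(\pi t)\le-\varepsilon+C_2e^{-\pi t}<0$ for some $t$. Choose $Y$ from a
configuration as in the proof of Theorem~\ref{thm:sim}. Then the machine has an
infinite computation if and only if $\Phi\ge0$ for some $y\in Y$.

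It remains to realize $\Phi$ by a Markov chain. We have
\[
(1+5y^2)\cos(\sqrt5\,\tau-2\pi\psi)
=(1-5y^2)\cos(\sqrt5\,\tau)+2y\cdot\sqrt5\sin(\sqrt5\,\tau).
\]
So $\Phi$, multiplied by a power of $1+5y^2$, is a polynomial over $\Q[y]$ in the
functions $\tau$, $e^{-\tau}$, $\cos\tau$, $\sin\tau$, $\cos(\sqrt5\,\tau)$ and
$\sqrt5\sin(\sqrt5\,\tau)$. Together with the constant $1$, these solve a linear
differential system with rational coefficients and rational initial values. The
same is then true of their monomials up to any fixed degree. Hence this multiple
of $\Phi$ equals $\lambda(y)e^{M\tau}\eta$, where $M\in\Q^{n\times n}$, $\eta$ is
rational, and $\lambda$ has entries in $\Q[y]$.

Choose positive rationals $c,c'$ with $|M_{ij}|\le c$, and $c'|\lambda_i(y)|\le1$
on $[0,1]$. On the states $\{1,\dots,n\}\times\{+1,-1\}$, define
\[
R\bigl((i,\sigma),(j,\sigma')\bigr)=\frac{c+\sigma\sigma'M_{ij}}{2},\qquad
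\nu(y)(i,\sigma)=\frac{1+\sigma c'\lambda_i(y)}{2n}.
\]
The matrix $R$ is non-negative with row sums $cn$, so $Q=R-cnI$ is a generator. It
satisfies $\diff(\mu Q)=\diff(\mu)(M-cnI)$. Therefore
$\diff(\nu(y)e^{Q\tau})\,\eta$ is a positive multiple of $\Phi(\tau)$, and we take
$H=\{\mu\mid\diff(\mu)\,\eta\ge0\}$. \qed
\end{proof}

\section{Conclusion}

We have shown that synthesizing a memoryless strategy for distributional safety is
undecidable, whatever the status of \textsc{Positivity} turns out to be. The
Diophantine phenomenon that obstructs \textsc{Positivity} at low orders can carry
out arbitrary computations once the angle and the phase of a rotation are free.
Incompleteness is therefore unavoidable for this synthesis problem.

In continuous time, one parameter gives undecidability and the case without
parameters is open. In discrete time we need two, and we do not know whether one
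suffices. Our proof relies on the golden angle, which no algebraic eigenvalue
realizes, so it does not extend to rational recurrences without parameters.
Finally, the recurrence that we construct has a fixed but large order, and it
would be interesting to find the smallest order at which the problem is
undecidable.

\end{document}
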